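\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\newcommand{\Q}{\mathcal{Q}}
\newcommand{\lk}{\mathrm{lk}(\rho)}
\newcommand{\bd}{\mathsf{d}}
\newcommand{\capq}{\mathrm{cap}_q}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\range}{range}

\begin{document}

\title[The defect of the complex property]{The defect of the complex property on weighted simplicial complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the boundary operator of a weighted simplicial complex satisfies $\partial\partial=0$ on $\ell^p$, $1<p\le\infty$, exactly if all links are $q$-parabolic for the conjugate exponent $q$. For $p<\infty$ we also determine the range of $\partial\partial$. This extends a theorem of Bartmann and Keller for $p=2$. For the Neumann boundary operator $\partial_N$ we remove their assumption of local balancedness, and the answer changes. We classify the functions $\partial\partial_N\omega$ that can occur for a given set of non-parabolic links by a homological condition. We prove that $\partial\partial_N=0$ is not a local property, and we characterize it for arbitrary weights by a capacity. Applications concern Hilbert complexes and $\ell^p$-Hodge decompositions.
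\end{abstract}
\maketitle

\section{Introduction}
On a finite simplicial complex, the \emph{complex property}
\[\partial\partial=0\]
follows from $\delta\delta=0$ by exchanging two sums. If a simplex has infinitely many cofaces, the sums become series and the exchange can fail. Parzanchevski and Rosenthal noticed this at the empty simplex \cite[Section~3.1]{PR}, and Bartmann and Keller gave an example in higher degree \cite[Example~2.5]{BK1}. For a complex with weight $m$, we call $m\,\partial\partial\omega$ the \emph{defect} of $\omega$.

The closest earlier work is \cite{BK2}. Its main result, \cite[Theorem~4.1]{BK2}, says that all defects of $\ell^2$ functions vanish at a simplex $\rho$ if and only if all components of the link of $\rho$ are recurrent. Recurrence is noted there to be sufficient on $\ell^p$ for $p\le2$, while $p>2$ is left open. The second main result, \cite[Theorem~4.2]{BK2}, concerns the Neumann operator $\partial_N$, which is defined on those $\omega\in\ell^2$ with $\partial\omega\in\ell^2$. It shows that $\partial\partial_N=0$ is also equivalent to the recurrence of all links, provided the weight is \emph{locally balanced}. In this paper we treat all exponents and all locally summable weights.

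Let $1<p\le\infty$ and $1/p+1/q=1$, and let $T_p$ be the set of simplices whose link is not $q$-parabolic. We first show that the complex property on $\ell^p$ fails precisely at the simplices of $T_p$, with an exact formula for the size of the failure (Theorem~\ref{main}). For $p<\infty$, every function supported in $T_p$ is a defect (Theorem~\ref{rangethm}). Recurrence of the links is not sufficient for any $p>2$.

For the Neumann operator a new phenomenon appears. Not only the defect, but also its boundary has to be supported in $T_p$, in a suitable sense. Our second main result, Theorem~\ref{defects}, says that this is the only restriction: every chain with these two properties is a defect on some complex with the prescribed set $T_p$. This settles exactly what the types of the links say about $\partial\partial_N=0$ (Corollary~\ref{trichotomy}). For instance, suppose that the simplices with transient links are the triangles of a closed surface. For a Klein bottle $\partial\partial_N=0$ always holds, whereas for a torus it can fail. In particular, \cite[Theorem~4.2]{BK2} becomes false without local balancedness.

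One may hope to restore that theorem by modifying the weights on the links. This works under a weaker assumption than local balancedness (Theorem~\ref{local}), but no such criterion exists in general. For every $R$ we construct a complex with $\partial\partial_N=0$ and a double cover with $\partial\partial_N\ne0$ that have the same weighted balls of radius $R$ (Theorem~\ref{nonlocal}). The characterization for arbitrary weights in Theorem~\ref{exact} is therefore global by necessity.

Localization to links goes back to Garland \cite{Garland}, and its use for the present problem is due to \cite{BK2}. We replace the potentials used there by flows, as in the Kelvin--Nevanlinna--Royden criterion \cite{Lyons,GT,AFS}. Chains for which both the support and the support of the boundary are restricted are familiar from intersection homology \cite{GM}, from which we borrow the word ``allowable'', and from the homology of hypergraphs \cite{BLRW}.

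Section~2 fixes the notation and collects facts on flows, which Section~3 transfers to links. Section~4 treats $\partial\partial$ on $\ell^p$, and Section~5 treats the Neumann operator. Section~6 contains applications to Hilbert complexes and to a question from \cite{BK2} on $\ell^p$-Hodge decompositions.

\section{Boundary operators on complexes and flows on graphs}
We work in the framework of \cite{BK1,BK2} for complexes and of \cite{KLW} for graphs. All vertex sets are countable. We write $C(X)$ for the complex functions on $X$ and $C_c(X)$ for those of finite support. Throughout,
\[1<p\le\infty,\qquad 1\le q<\infty,\qquad \frac1p+\frac1q=1.\]
We say that a countable family $(a_i)_{i\in I}$ \emph{can be summed to zero} if there are finite sets $A_1\subseteq A_2\subseteq\ldots$ with union $I$ such that $\sum_{i\in A_n}a_i\to0$. For an absolutely summable family this just means that its sum is zero.

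\subsection{Boundary operators on simplicial complexes}
A \emph{simplicial complex} $\hat\Sigma$ is a family of finite sets of vertices which contains all subsets of its members. We write $\tau\prec\sigma$ if $\tau\subseteq\sigma$ and $|\sigma\setminus\tau|=1$, and call $\tau$ a \emph{face} of $\sigma$ and $\sigma$ a \emph{coface} of $\tau$. A weight $m\colon\hat\Sigma\to(0,\infty)$ is \emph{locally summable} if $\sum_{\sigma\succ\tau}m(\sigma)<\infty$ for all $\tau\neq\varnothing$. We put $\Sigma=\hat\Sigma$ if this sum is finite for $\tau=\varnothing$ as well, and $\Sigma=\hat\Sigma\setminus\{\varnothing\}$ otherwise. Then $(\Sigma,m)$ is a \emph{weighted simplicial complex}.

Each complex comes with \emph{signs} $\theta(\tau,\sigma)\in\{\pm1\}$, $\tau\prec\sigma$, such that the coboundary operator $\delta\omega(\sigma)=\sum_{\tau\prec\sigma}\theta(\tau,\sigma)\omega(\tau)$ satisfies $\delta\delta=0$. Equivalently,
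\begin{equation}\label{signs}
\theta(\rho,\tau)\theta(\tau,\sigma)=-\theta(\rho,\tau')\theta(\tau',\sigma)\qquad\text{for }\rho\prec\tau,\tau'\prec\sigma,\ \tau\ne\tau'.
\end{equation}
The unweighted and the weighted \emph{boundary operator} are
\[\bd J(\rho)=\sum_{\tau\succ\rho}\theta(\rho,\tau)J(\tau),\qquad \partial\omega=\frac1m\,\bd(m\omega).\]
The domain $D(\partial)$ consists of all $\omega\in C(\Sigma)$ for which these series converge absolutely, and $D(\partial\partial)=\{\omega\in D(\partial)\mid\partial\omega\in D(\partial)\}$. When working with $\bd$, we call functions \emph{chains} and write them as formal sums of simplices. Fubini's theorem gives
\begin{equation}\label{stokes}
\sum_\Sigma m(\partial\omega)\eta=\sum_\Sigma m\omega(\delta\eta),\qquad\omega\in D(\partial),\ \eta\in C_c(\Sigma).
\end{equation}

Let $\ell^p=\ell^p(\Sigma,m)$. Local summability yields $\ell^p\subseteq D(\partial)$ and $\delta C_c(\Sigma)\subseteq\ell^q$. We often use that $\|J/m\|_p$ is the \emph{unweighted} $p$-norm of $m^{-1/q}J$. The \emph{Neumann boundary operator} $\partial_{N,p}$ is the restriction of $\partial$ to
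\[D(\partial_{N,p})=\{\omega\in\ell^p\mid\partial\omega\in\ell^p\}\subseteq D(\partial\partial),\]
and $\partial_N=\partial_{N,2}$. On $\ell^2$, let $\delta_D$ be the closure of $\delta|_{C_c(\Sigma)}$ and let $\delta_N$ be the closed restriction of $\delta$ to $\{\omega\in\ell^2\mid\delta\omega\in\ell^2\}$. By \eqref{stokes} we have $\delta_D^*=\partial_N$. The Dirichlet up-Laplacian is $\Delta_D^+=\partial_N\delta_D$.

\subsection{Flows on graphs}
A \emph{graph} over $X$ is a symmetric map $b\colon X\times X\to[0,\infty)$ with $b(x,x)=0$ and $\sum_yb(x,y)<\infty$ for all $x$. It need not be connected. Let $E$ be the set of its edges, i.e., of pairs with $b(x,y)>0$, each taken with one fixed orientation. For $\varphi\in C_c(X)$ and finite $F\subseteq X$ put $\nabla\varphi(x,y)=\varphi(x)-\varphi(y)$ and
\[\Q_q(\varphi)=\sum_Eb|\nabla\varphi|^q,\qquad \capq(F)=\inf\{\Q_q(\varphi)\mid\varphi\in C_c(X),\ \varphi=1\text{ on }F\}.\]
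Replacing $\varphi$ by $\min\{|\varphi|,1\}$, we may assume $0\le\varphi\le1$ in the infimum. The graph is \emph{$q$-parabolic} if $\capq(F)=0$ for all finite $F$, cf.~\cite{Yamasaki,AFS}. It is $2$-parabolic if and only if all its connected components are recurrent \cite[Theorem~6.1]{KLW}.

A \emph{flow} is an antisymmetric $j\colon X\times X\to\mathbb C$ that vanishes wherever $b$ does. Let $\|j\|_{p,b}$ be the norm of $j/b$ in $\ell^p(E,b)$, which is the unweighted $p$-norm of $b^{-1/q}j$. If it is finite, then $\Div j(x)=\sum_yj(x,y)$ converges absolutely, and for $\varphi\in C_c(X)$
\begin{equation}\label{green}
\sum_X\varphi\Div j=\sum_Ej\nabla\varphi,\qquad \sum_E|j||\nabla\varphi|\le\|j\|_{p,b}\,\Q_q(\varphi)^{1/q}.
\end{equation}

The next lemma is a version of the Kelvin--Nevanlinna--Royden criterion, see \cite{Lyons,GT} and \cite[Section~3.4]{AFS}. We include a proof, since we need $q=1$ and divergences that are not summable.

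\begin{lemma}\label{flows}
Let $b$ be a graph over $X$.
\begin{itemize}
\item[(a)] If $b$ is $q$-parabolic and $\|j\|_{p,b}<\infty$, then $\Div j$ can be summed to zero.
\item[(b)] For each finite $F\subseteq X$ there is a flow $j$ with $\|j\|_{p,b}\le1$ such that $\Div j=0$ outside $F$ and $\sum_F\Div j=\capq(F)^{1/q}$.
\item[(c)] If $p<\infty$ and $b$ is not $q$-parabolic, then $\sup_F\capq(F)=\infty$.
\item[(d)] If deleting a set of edges of finite total weight leaves only finite components, then $b$ is $q$-parabolic.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $F$ be finite and let $\varphi\in C_c(X)$ satisfy $1_F\le\varphi\le1$. The sets $A_t=\{\varphi>t\}$, $0<t<1$, are finite and contain $F$. Since $\int_0^1|\nabla1_{A_t}|\,dt=|\nabla\varphi|$, we get from \eqref{green}
\[\int_0^1\Big|\sum_{A_t}\Div j\Big|\,dt\le\sum_E|j||\nabla\varphi|\le\|j\|_{p,b}\,\Q_q(\varphi)^{1/q}.\]
The right side can be made arbitrarily small. So every finite set lies in a finite set $A$ with $|\sum_A\Div j|$ as small as we wish, and we obtain an exhaustion recursively.

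(b) We may assume $F\neq\varnothing$. Put $c=\capq(F)^{1/q}$. If $\varphi\in C_c(X)$ has the constant value $t$ on $F$, then $c|t|\le\Q_q(\varphi)^{1/q}$. Hence $\nabla\varphi\mapsto ct$ is a well-defined functional of norm at most one on a subspace of $\ell^q(E,b)$. By the Hahn--Banach theorem there is a flow $j$ with $\|j\|_{p,b}\le1$ and $\sum_Ej\nabla\varphi=ct$ for all these $\varphi$. Now apply \eqref{green} to $1_F$ and to $1_x$, $x\notin F$.

(c) Choose $F_0$ with $c=\capq(F_0)^{1/q}>0$ and a flow $j$ for $F_0$ as in (b). For finite $F\supseteq F_0$, let $j_F$ be the restriction of $j$ to the edges that do not have both ends in $F$. Then \eqref{green} gives $c\le\|j_F\|_{p,b}\,\capq(F)^{1/q}$. As $p<\infty$, we have $\|j_F\|_{p,b}\to0$ when $F$ exhausts $X$.

(d) Exhaust $X$ by finite unions $A_n$ of the remaining components. Only deleted edges leave $A_n$, and each edge eventually lies inside $A_n$. Thus $\Q_q(1_{A_n})\to0$.
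\end{proof}

\section{Localization}
In this section we express $\partial\partial\omega(\rho)$ as the total divergence of a flow. The \emph{link} $\lk$ of $\rho\in\Sigma$ is the set of vertices $v\notin\rho$ such that $v\rho=\{v\}\cup\rho$ belongs to $\Sigma$. It carries the graph $b_\rho(v,v')=m(vv'\rho)$, whose edges we identify with the elements of
\[E_\rho=\{\sigma\in\Sigma\mid\rho\subseteq\sigma,\ |\sigma\setminus\rho|=2\}.\]
For $\omega\in C(\Sigma)$ and $\sigma=vv'\rho\in E_\rho$ we set
\[j_\rho\omega(v,v')=\theta(\rho,v\rho)\,\theta(v\rho,\sigma)\,m(\sigma)\omega(\sigma).\]
This is a flow on $b_\rho$ by \eqref{signs}. The following is the counterpart of \cite[Lemma~3.1]{BK2} for flows.

\begin{lemma}[Localization of the defect]\label{loc}
Let $\rho\in\Sigma$ and $\omega\in D(\partial)$.
\begin{itemize}
\item[(a)] The map $j_\rho$ is an isometry from $\ell^p(E_\rho,m)$ onto the flows with $\|j\|_{p,b_\rho}<\infty$.
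\item[(b)] One has $\Div j_\rho\omega(v)=\theta(\rho,v\rho)m(v\rho)\partial\omega(v\rho)$. Hence $\omega\in D(\partial\partial)$ if and only if $\Div j_\kappa\omega$ is absolutely summable for all $\kappa\in\Sigma$, and then
\[m(\rho)\partial\partial\omega(\rho)=\sum_{\lk}\Div j_\rho\omega.\]
\item[(c)] If $\sum_{E_\rho}m|\omega|<\infty$, then $\sum_{\lk}|\Div j_\rho\omega|\le2\sum_{E_\rho}m|\omega|$ and $\sum_{\lk}\Div j_\rho\omega=0$.
\item[(d)] For $\rho'\ne\rho$ there is $C(\rho,\rho')<\infty$ such that $\sum_{E_\rho}m|\omega|\le C(\rho,\rho')\|\omega\|_p$ whenever $\omega\in\ell^p$ is supported in $E_{\rho'}$.
\end{itemize}
\end{lemma}
\begin{proof}
Statements (a) and (b) follow from the definitions, and (c) follows from antisymmetry and Fubini's theorem. For (d), suppose that $\sigma\in E_\rho\cap E_{\rho'}$. Then $|\rho|=|\rho'|$, so $\rho\cup\rho'$ is strictly larger than $\rho$, and $\sigma$ is either $\rho\cup\rho'$ or one of its cofaces. Thus $m(E_\rho\cap E_{\rho'})<\infty$, and H\"older's inequality applies.
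\end{proof}

\section{Characterization of $\partial\partial=0$ on $\ell^p$}
By Lemma~\ref{loc}~(c), the complex property always holds on $\ell^1$. Our first main result covers all other exponents. For $p=2$, the equivalence of (i) and (ii) is \cite[Theorem~4.1]{BK2}. Assertion (iii), in which $\omega$ need not lie in $D(\partial\partial)$, will be the key to Section~5.

\begin{theorem}\label{main}
Let $1<p\le\infty$ and $\rho\in\Sigma$. The following are equivalent:
\begin{itemize}
\item[(i)] $\partial\partial\omega(\rho)=0$ for all $\omega\in D(\partial\partial)\cap\ell^p$.
\item[(ii)] The graph $b_\rho$ is $q$-parabolic.
\item[(iii)] For all $\omega\in\ell^p$, the family $\big(\theta(\rho,\tau)m(\tau)\partial\omega(\tau)\big)_{\tau\succ\rho}$ can be summed to zero.
\end{itemize}
Moreover, with capacities taken in $b_\rho$,
\begin{equation}\label{size}
\sup_{\substack{\omega\in D(\partial\partial)\\ \|\omega\|_p\le1}}m(\rho)|\partial\partial\omega(\rho)|=\sup_{F\subseteq\lk\text{ finite}}\capq(F)^{1/q}.
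\end{equation}
For $p<\infty$ this value is either $0$ or $\infty$.
\end{theorem}
\begin{proof}
We start with \eqref{size}. Given a finite $F\subseteq\lk$, let $\omega_F$ be the function supported in $E_\rho$ for which $j_\rho\omega_F$ is the flow of Lemma~\ref{flows}~(b). By Lemma~\ref{loc}, whose parts (c) and (d) apply at all simplices other than $\rho$, we have
\begin{equation}\label{monopole}
\omega_F\in D(\partial\partial),\qquad\|\omega_F\|_p\le1,\qquad m\,\partial\partial\omega_F=\capq(F)^{1/q}\,1_\rho.
\end{equation}
This proves ``$\ge$''. For the other inequality, exhaust $\lk$ by finite sets $F_n$ and choose $\varphi_n\in C_c(\lk)$ with $1_{F_n}\le\varphi_n\le1$ and $\Q_q(\varphi_n)\le\capq(F_n)+1/n$. For $\omega\in D(\partial\partial)$ with $\|\omega\|_p\le1$, dominated convergence and \eqref{green} give
\[m(\rho)|\partial\partial\omega(\rho)|=\lim_{n\to\infty}\Big|\sum_{\lk}\varphi_n\Div j_\rho\omega\Big|\le\sup_F\capq(F)^{1/q}.\]
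So \eqref{size} holds, and with it the equivalence of (i) and (ii). Lemma~\ref{flows}~(a) and Lemma~\ref{loc}~(a),~(b) show that (ii) implies (iii), and (iii) clearly implies (i). The last claim is Lemma~\ref{flows}~(c).
\end{proof}

We now set
\[T_p=T_p(\Sigma,m)=\{\rho\in\Sigma\mid b_\rho\text{ is not $q$-parabolic}\}.\]
On this set the defect is completely arbitrary, and not even its growth is restricted.

\begin{theorem}\label{rangethm}
For $1<p<\infty$,
\[\partial\partial\big(D(\partial\partial)\cap\ell^p\big)=\{f\in C(\Sigma)\mid f=0\text{ outside }T_p\}.\]
\end{theorem}
\begin{proof}
Theorem~\ref{main} gives ``$\subseteq$''. Let $f$ vanish outside $T_p$ and enumerate $\Sigma$ as $\rho_1,\rho_2,\ldots$. By \eqref{monopole} and Lemma~\ref{flows}~(c) there are $\omega_n\in D(\partial\partial)$, supported in $E_{\rho_n}$, with
\[\partial\partial\omega_n=f(\rho_n)1_{\rho_n},\qquad\|\omega_n\|_p\le2^{-n}\Big(1+\sum_{i<n}C(\rho_i,\rho_n)\Big)^{-1}.\]
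Let $\omega=\sum_n\omega_n\in\ell^p$ and fix $i$. Since each functional $\eta\mapsto\partial\eta(\tau)$ is continuous on $\ell^p$, we have $\Div j_{\rho_i}\omega=\sum_n\Div j_{\rho_i}\omega_n$ pointwise. Every term is absolutely summable over the link of $\rho_i$. For $n>i$ its absolute sum is at most $2^{1-n}$, by Lemma~\ref{loc}~(c),~(d). Hence $\omega\in D(\partial\partial)$, and Fubini's theorem gives $\partial\partial\omega(\rho_i)=\sum_n\partial\partial\omega_n(\rho_i)=f(\rho_i)$.
\end{proof}

\begin{example}\label{fan}
As in \cite[Example~2.5]{BK1}, consider the complex generated by the triangles $\{o,v_n,v_{n+1}\}$, $n\ge1$, with the usual signs. We give the triangles arbitrary weights $\beta_n>0$ and put
\[m(\varnothing)=m(o)=1,\qquad m(v_n)=m(ov_n)=2^{-n},\qquad m(v_nv_{n+1})=2^{-n-3}.\]
Then $\varnothing\in\Sigma$, and $T_p\subseteq\{o\}$ by Lemma~\ref{flows}~(d). The link of $o$ is a ray. A flow on it with finitely supported divergence is eventually equal to its total divergence. So, by Lemma~\ref{flows}~(a),~(b), we have $o\in T_p$ if and only if $(\beta_n^{-1/q})\in\ell^p(\mathbb N)$. For $p<\infty$ this means $\sum_n\beta_n^{1-p}<\infty$.

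Let $1<r<\infty$. For $\beta_n=n^{1/(r-1)}$, the complex property holds on $\ell^p$ exactly for $p\le r$. For $\beta_n=(n\log^2(n+1))^{1/(r-1)}$ it holds exactly for $p<r$. In particular, for $\beta_n=n$ all links are recurrent, but the complex property fails for every $p>2$.
\end{example}

\section{Characterization of $\partial\partial_N=0$}
We now require $\partial\omega\in\ell^p$ as well. We first determine what the set $T_p$ alone says about the defect. Then we take the weights near a simplex into account, and finally those of the whole complex.

\subsection{The possible defects}
Let $T\subseteq\Sigma$. We call $f\in C(\Sigma)$ \emph{$T$-allowable} if $f=0$ outside $T$ and, for every $\kappa\in\Sigma\setminus T$, the family
\[\big(\theta(\kappa,\rho)f(\rho)\big)_{\rho\succ\kappa}\]
can be summed to zero. No weights enter this definition. If each simplex has only finitely many cofaces in $T$, it says that both $f$ and $\bd f$ are supported in $T$. For finite $T$, such chains form the infimum chain complex of the hypergraph $T$, cf.~\cite{BLRW}.

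\begin{theorem}\label{defects}
Let $1<p\le\infty$.
\begin{itemize}
\item[(a)] On every weighted simplicial complex, $m\,\partial\partial\omega$ is $T_p$-allowable for all $\omega\in D(\partial_{N,p})$.
\item[(b)] Let $K\ni\varnothing$ be a simplicial complex with signs, let $T\subseteq K$ be any subset, and let $f\in C(K)$ be $T$-allowable. Then there are a weighted simplicial complex $(\Sigma,m)$, containing $K$ with its signs, and $\omega\in D(\partial_{N,p})$ such that
\[T_p(\Sigma,m)=T\qquad\text{and}\qquad m\,\partial\partial\omega=f,\]
where $f$ is extended by zero.
\end{itemize}
\end{theorem}

For the proof we use oriented simplices $[z_0,\ldots,z_k]$ with the usual boundary, so that $\bd[x,y]=y-x$ and $\bd z=\varnothing$. To a symbol $z$ we associate vertices $z^0,z^1,\ldots$, and we define the \emph{ray} over $z$ and the \emph{strip} over $[x,y]$ as the chains
\[\gamma_z=\sum_{i\ge0}[z^{i+1},z^i],\qquad P[x,y]=\sum_{i\ge0}\big([x^i,x^{i+1},y^{i+1}]-[x^i,y^i,y^{i+1}]\big).\]
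Their boundaries telescope to
\begin{equation}\label{strip}
\bd\gamma_z=z^0,\qquad\bd P[x,y]=\gamma_y-\gamma_x-[x^0,y^0].
\end{equation}
For simplices $\alpha,\lambda$ of two complexes with disjoint vertex sets, we write $\alpha*\lambda$ for their union. The rule
\begin{equation}\label{join}
\bd(\alpha*\lambda)=\bd\alpha*\lambda+(-1)^{|\alpha|}\alpha*\bd\lambda
\end{equation}
defines signs on these unions which satisfy \eqref{signs}.

\begin{proof}[Proof of Theorem~\ref{defects}]
(a) Let $\kappa\in\Sigma\setminus T_p$ and $f=m\,\partial\partial\omega$. Theorem~\ref{main}~(i), applied to $\omega$, gives $f(\kappa)=0$. Theorem~\ref{main}~(iii), applied to $\partial\omega\in\ell^p$, shows that $(\theta(\kappa,\rho)f(\rho))_{\rho\succ\kappa}$ can be summed to zero.

(b) The idea is to attach a ray to each $\rho\in T$, which creates the defect $f(\rho)$. The unwanted boundary terms at the faces $\kappa\notin T$ are then cancelled by strips between these rays.

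\emph{Step 1: An auxiliary graph.} Write $a_{\kappa\rho}=\theta(\kappa,\rho)f(\rho)$. For $\kappa\in K\setminus T$, allowability provides a partition of $\{\rho\in T\mid\rho\succ\kappa\}$ into finite, possibly empty, sets $B_{\kappa,1},B_{\kappa,2},\ldots$ such that
\[s_{\kappa,n}=\sum_{l\le n}\sum_{\rho\in B_{\kappa,l}}a_{\kappa\rho}\longrightarrow0\qquad(n\to\infty).\]
By merging consecutive blocks we arrange that $\sum_{\kappa,n}|s_{\kappa,n}|<\infty$.

Take new symbols $x_\rho$ for $\rho\in T$ and $y_{\kappa,n}$ for $\kappa\in K\setminus T$, $n\ge1$. For $\kappa\in K\setminus T$, let $G_\kappa$ be the graph with the edges $[x_\rho,y_{\kappa,n}]$, $\rho\in B_{\kappa,n}$, and $[y_{\kappa,n},y_{\kappa,n+1}]$, where $n\ge1$. On it we consider the chain
\[c_\kappa=\sum_{n\ge1}\Big(s_{\kappa,n}[y_{\kappa,n},y_{\kappa,n+1}]+\sum_{\rho\in B_{\kappa,n}}a_{\kappa\rho}[x_\rho,y_{\kappa,n}]\Big).\]
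With $s_{\kappa,0}=0$, the coefficient of $y_{\kappa,n}$ in $\bd c_\kappa$ is $s_{\kappa,n-1}-s_{\kappa,n}+\sum_{\rho\in B_{\kappa,n}}a_{\kappa\rho}=0$. The coefficient of $x_\rho$ is $-a_{\kappa\rho}$. Extending $P$ linearly, we obtain from \eqref{strip}
\begin{equation}\label{cancel}
\bd Pc_\kappa=-\sum_{\rho\in T,\,\rho\succ\kappa}a_{\kappa\rho}\gamma_{x_\rho}-c_\kappa^0,
\end{equation}
where $c^0_\kappa$ is the copy of $c_\kappa$ on the vertices with upper index $0$.

\emph{Step 2: The complex.} For $\kappa\in T$, let $Y_\kappa$ be the complex generated by the edges of the ray over $x_\kappa$. For $\kappa\in K\setminus T$, let $Y_\kappa$ be generated by the triangles of the strips over all edges of $G_\kappa$. We call the vertices of these complexes \emph{new} and set
\[\Sigma=\{\alpha*\lambda\mid\alpha\in Y_\kappa\text{ and }\lambda\subseteq\kappa\text{ for some }\kappa\in K\},\]
with the signs \eqref{join}. The simplices with $\alpha=\varnothing$ form $K$. Each $Y_\kappa$ is locally finite. The vertex $y^i_{\kappa,n}$ lies only in $Y_\kappa$, and $x_\rho^i$ lies only in $Y_\rho$ and in some $Y_\kappa$ with $\kappa\prec\rho$. Hence \emph{every new vertex belongs to only finitely many simplices of $\Sigma$}.

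\emph{Step 3: The chain.} Let
\[J=\sum_{\rho\in T}f(\rho)\,\gamma_{x_\rho}*\rho+\sum_{\kappa\in K\setminus T}Pc_\kappa*\kappa.\]
Every face of a simplex occurring here contains a new vertex. So all sums in $\bd J$ are pointwise finite, and \eqref{strip}, \eqref{join} and \eqref{cancel} yield
\begin{equation}\label{dJ}
\begin{split}
\bd J={}&\sum_{\rho\in T}f(\rho)\,x_\rho^0*\rho-\sum_{\kappa\in K\setminus T}c_\kappa^0*\kappa\\
&+\sum_{\kappa,\rho\in T,\,\kappa\prec\rho}a_{\kappa\rho}\,\gamma_{x_\rho}*\kappa-\sum_{\kappa\in K\setminus T}Pc_\kappa*\bd\kappa.
\end{split}
\end{equation}
At a simplex with a new vertex, $\bd\bd J$ is a finite double sum and vanishes by \eqref{signs}. A coface of $\lambda\in K$ has at most one new vertex. Thus only the first sum in \eqref{dJ} contributes to $\bd\bd J(\lambda)$, and it contributes $f(\lambda)$. Therefore $\bd\bd J=f$.

\emph{Step 4: The weight.} Call $\alpha*\lambda\in\Sigma$ \emph{heavy} in the following four cases, and \emph{light} otherwise:
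\begin{itemize}
\item[(H1)] $\lambda\in T$ and $\alpha=\{x^0_\lambda\}$;
\item[(H2)] $\lambda\notin T$ and $\alpha=\{x_\rho^0,y^0_{\lambda,n}\}$ with $\rho\in B_{\lambda,n}$;
\item[(H3)] $\lambda\in T$ and $|\alpha|=2$;
\item[(H4)] $|\alpha|=3$.
\end{itemize}
The chain $J$ vanishes on the light simplices. By \eqref{dJ} so does $\bd J$, except for the values $\pm s_{\kappa,n}$ on $[y^0_{\kappa,n},y^0_{\kappa,n+1}]*\kappa$. Enumerate $\Sigma$ as $\sigma_1,\sigma_2,\ldots$ and put
\[m(\sigma_k)=\begin{cases}2^{kq}\big(1+|J(\sigma_k)|+|\bd J(\sigma_k)|\big)^q&\text{if $\sigma_k$ is heavy},\\ 2^{-k}+|\bd J(\sigma_k)|&\text{if $\sigma_k$ is light}.\end{cases}\]
The light simplices have finite total weight. A simplex of $K$ has at most one heavy coface, and any other simplex has finitely many cofaces. So $m$ is locally summable, also at $\varnothing$.

On a heavy $\sigma_k$, both $m^{-1/q}|J|$ and $m^{-1/q}|\bd J|$ are at most $2^{-k}$. On the light simplices, $J=0$ and $|\bd J|/m\le1$. Hence $\omega=J/m$ and $\partial\omega=\bd J/m$ lie in $\ell^p$, and $m\,\partial\partial\omega=f$.

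\emph{Step 5: The links.} A simplex with a new vertex has a finite link, so it is not in $T_p$.

For $\rho\in T$, the link contains the ray $x_\rho^0,x_\rho^1,\ldots$, whose edges are heavy by (H3). The unit flow along this ray has finite norm and divergence $1_{x_\rho^0}$. So $\rho\in T_p$ by Lemma~\ref{flows}~(a).

Finally, let $\kappa\in K\setminus T$. A heavy element of $E_\kappa$ is of type (H1) with $\lambda\succ\kappa$, or of type (H2) with $\lambda=\kappa$. Thus the heavy edges of $b_\kappa$ join $x_\rho^0$ to the vertex $\rho\setminus\kappa$ and to $y^0_{\kappa,n}$, where $\rho\in B_{\kappa,n}$. They form one finite component for each non-empty block $B_{\kappa,n}$. All other edges are light, so $\kappa\notin T_p$ by Lemma~\ref{flows}~(d). This shows $T_p=T$.
\end{proof}

We can now list everything that the types of the links imply about the complex property of the Neumann operator.

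\begin{corollary}\label{trichotomy}
Let $K\ni\varnothing$ be a simplicial complex with signs and let $T\subseteq K$. Consider all weighted simplicial complexes $\Sigma\supseteq K$ with $T_p=T$.
\begin{itemize}
\item[(a)] If $0$ is the only $T$-allowable chain, then all of them satisfy $\partial\partial_{N,p}=0$.
\item[(b)] If $\varnothing\in T$, then none of them does.
\item[(c)] In all other cases, some of them do and some do not.
\end{itemize}
\end{corollary}
\begin{proof}
Part (a) follows from Theorem~\ref{defects}~(a). For (b), take $\rho=\varnothing$ and $\capq(F)>0$ in \eqref{monopole}. Then $\partial\omega_F$ is supported in $F$, so $\omega_F\in D(\partial_{N,p})$.

For (c), Theorem~\ref{defects}~(b) provides a complex with $\partial\partial_{N,p}\ne0$. To find one with $\partial\partial_{N,p}=0$, add to $K$ the simplices $\sigma_{\rho,i}=[x_\rho^i,x_\rho^{i+1}]*\rho$, $\rho\in T$, $i\ge0$, and their subsets. Put $m(\sigma_{\rho,i})=2^i$ and give all remaining simplices weights with finite sum. For $\kappa\in K$ we have $\sigma_{\rho,i}\in E_\kappa$ only if $\kappa=\rho$. As in Steps~4 and~5, $m$ is locally summable and $T_p=T$.

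Let $\omega\in D(\partial_{N,p})$ and $\rho\in T$. Since $\rho\neq\varnothing$, we can pick $w\in\rho$. The only coface of $\tau_i=\sigma_{\rho,i}\setminus w$ is $\sigma_{\rho,i}$. As $\sum_im(\tau_i)<\infty$, it follows that
\[\sum_im(\sigma_{\rho,i})|\omega(\sigma_{\rho,i})|=\sum_im(\tau_i)|\partial\omega(\tau_i)|<\infty.\]
The rest of $E_\rho$ has finite weight, so $\partial\partial\omega(\rho)=0$ by Lemma~\ref{loc}~(c). Outside $T$ the defect vanishes by Theorem~\ref{main}.
\end{proof}

\begin{remark}
If $T$ is the set of $k$-simplices of a finite $k$-dimensional complex $K$, then the allowable chains form the reduced homology group $\widetilde H_k(K;\mathbb C)$. This gives the statement on the torus and the Klein bottle in the introduction. It also shows that Example~\ref{fan} satisfies $\partial\partial_{N,p}=0$ for every choice of $\beta_n$, even when the link of $o$ is transient.
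\end{remark}

\subsection{Local criteria and their limits}
For $\sigma\in E_\rho$ and $w\in\rho$, let $\mu(\sigma,w)$ be the total weight of $\sigma\setminus w$ and of all its cofaces other than $\sigma$. We define two further graphs over $\lk$, with the same edges as $b_\rho$, by
\[b^-_\rho(\sigma)=\min\Big\{m(\sigma),\min_{w\in\rho}m(\sigma\setminus w)\Big\},\qquad b^+_\rho(\sigma)=\min\Big\{m(\sigma),\min_{w\in\rho}\mu(\sigma,w)\Big\},\]
where $\min\varnothing=\infty$. Then $b_\rho^-\le b_\rho^+\le b_\rho$. Local balancedness in the sense of \cite{BK2} means precisely that $b_\rho\le C_\rho b_\rho^-$ for all $\rho$, with constants $C_\rho$. Hence the next theorem contains \cite[Theorem~4.2]{BK2}.

\begin{theorem}\label{local}
Let $1<p\le\infty$ and $\rho\in\Sigma$. Each of the following assertions implies the next:
\begin{itemize}
\item[(i)] $b_\rho^+$ is $q$-parabolic.
\item[(ii)] $\partial\partial\omega(\rho)=0$ for all $\omega\in D(\partial_{N,p})$.
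\item[(iii)] $b_\rho^-$ is $q$-parabolic.
\end{itemize}
In particular, they are equivalent if $b_\rho^+\le Cb_\rho^-$ for some $C$.
\end{theorem}
\begin{proof}
A simplex $\tau=\sigma\setminus w$ with $\sigma\in E_\rho$ and $w\in\rho$ determines both $\sigma=\tau\cup\rho$ and $w$. We use this in both implications.

Assume (i) and let $\omega\in D(\partial_{N,p})$. For $|\tau|=|\rho|+1$ put
\[h(\tau)=\big\|1_\tau\,\partial\omega+1_{\{\sigma'\mid\sigma'\succ\tau\}}\,\omega\big\|_p.\]
Each $\sigma'$ occurring here has $|\rho|+2$ faces, so $h$ has finite unweighted $p$-norm. Solving the definition of $\partial\omega(\sigma\setminus w)$ for the term of $\sigma$ and using H\"older's inequality, we get $m(\sigma)|\omega(\sigma)|\le\mu(\sigma,w)^{1/q}h(\sigma\setminus w)$. Therefore
\[b_\rho^+(\sigma)^{-1/q}m(\sigma)|\omega(\sigma)|\le m(\sigma)^{1/p}|\omega(\sigma)|+\sum_{w\in\rho}h(\sigma\setminus w),\qquad\sigma\in E_\rho.\]
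Thus $\|j_\rho\omega\|_{p,b_\rho^+}<\infty$, and (ii) follows from Lemma~\ref{flows}~(a) and Lemma~\ref{loc}~(b).

Now assume that (iii) fails. Lemma~\ref{flows}~(b) gives a flow $j$ with $\|j\|_{p,b_\rho^-}\le1$ whose divergence has finite support and non-zero sum. Let $\omega$ be supported in $E_\rho$ with $j_\rho\omega=j$. Then $\omega\in\ell^p$, since $b_\rho^-\le b_\rho$. By Lemma~\ref{loc}~(b), $\partial\omega$ vanishes on all but finitely many cofaces of $\rho$. Any other simplex in its support has the form $\tau=\sigma\setminus w$ as above, and there
\[m(\tau)^{1/p}|\partial\omega(\tau)|=m(\tau)^{-1/q}|j(\sigma)|\le b_\rho^-(\sigma)^{-1/q}|j(\sigma)|.\]
Hence $\omega\in D(\partial_{N,p})$, and $m(\rho)\partial\partial\omega(\rho)=\sum\Div j\ne0$.
\end{proof}

No refinement of the link weights that looks only a bounded distance away can close the gap between (i) and (iii). To make this precise, we call the subcomplex induced by the vertices at distance at most $R$ from a given vertex, in the $1$-skeleton, a \emph{ball} of radius $R$.

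\begin{theorem}\label{nonlocal}
For every $R\in\mathbb N$ there are connected two-dimensional weighted simplicial complexes $\Sigma^{(1)}$, $\Sigma^{(2)}$ and a two-sheeted covering $\Sigma^{(2)}\to\Sigma^{(1)}$ with the following properties.
\begin{itemize}
\item[(a)] The covering preserves weights and signs, and it maps each ball of radius $R$ isomorphically onto a ball of radius $R$.
\item[(b)] For all $1<p\le\infty$, one has $\partial\partial_{N,p}=0$ on $\Sigma^{(1)}$ and $\partial\partial_{N,p}\neq0$ on $\Sigma^{(2)}$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $L=2R+3$ and $r\in\{1,2\}$. For $k\in\mathbb Z/rL\mathbb Z$, take one vertex $o_k$ if $L$ divides $k$, and vertices $z_k^i$, $i\ge0$, otherwise. Let $\Sigma^{(r)}$ be generated by the triangles $\{o_k,z^i_{k\pm1},z^{i+1}_{k\pm1}\}$ and by the triangles of the strips $P[z_k,z_{k+1}]$, where $L$ divides neither $k$ nor $k+1$. A triangle whose smallest upper index is $i$ gets the weight $2^i$. The other simplices of $\Sigma^{(1)}$, including $\varnothing$, get weights with finite sum. We use the usual signs on $\Sigma^{(1)}$ and pull weights and signs back to $\Sigma^{(2)}$ by reducing $k$ modulo $L$. Every edge has at most two cofaces, so both weights are locally summable.

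Along an edge, $k$ changes by at most one. So a ball of radius $R$ lies in the subcomplex induced by $2R+1<L$ consecutive values of $k$. This subcomplex is mapped isomorphically onto its counterpart in $\Sigma^{(1)}$, which proves (a).

In $\Sigma^{(1)}$ all links except that of $o_0$ have finite total edge weight, so $T_p\subseteq\{o_0\}$. The condition at $\kappa=\varnothing$ forces every allowable chain to vanish, and Theorem~\ref{defects}~(a) gives $\partial\partial_{N,p}=0$. In $\Sigma^{(2)}$ consider
\[J=\gamma_{z_1}*o_0-\gamma_{z_{L-1}}*o_L+\sum_{k=1}^{L-2}P[z_k,z_{k+1}].\]
We have $|J|\le1$, and the support of $J$ contains at most $2L$ triangles of each weight $2^i$. Thus $J/m\in\ell^p$. By \eqref{strip} and \eqref{join},
\[\bd J=[z_1^0,o_0]-[z^0_{L-1},o_L]-\sum_{k=1}^{L-2}[z_k^0,z_{k+1}^0]\]
has finite support. So $J/m\in D(\partial_{N,p})$, and its defect is $\bd\bd J=o_0-o_L\ne0$.
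\end{proof}

\begin{remark}
The defect at a vertex does not involve the weights of vertices. We may therefore give all vertices in this example the weight $1$, which removes $\varnothing$ from both complexes. Then (a) and (b) still hold, and the two complexes have exactly the same weighted links.
\end{remark}

\subsection{A global criterion}
For arbitrary weights, the capacity in the link has to be replaced by one whose test functions may leave the link. The function $\delta1_\rho$ is, up to signs, the constant function $1$ on $\lk$, and we define
\[\mathrm{Cap}_q(\rho)=\inf_{\eta\in C_c(\Sigma)}\big(\|\delta1_\rho-\eta\|_q^q+\|\delta\eta\|_q^q\big).\]
The following is a quantitative $\ell^p$ version of the duality behind \cite[Theorem~5.2]{BK2}. We write $\|\omega\|_{N,p}$ for the $p$-norm of the pair $(\|\partial\omega\|_p,\|\omega\|_p)$.

\begin{theorem}\label{exact}
Let $1<p\le\infty$ and $\rho\in\Sigma$. Then
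\[\max\big\{m(\rho)|\partial\partial\omega(\rho)|\ \big|\ \omega\in D(\partial_{N,p}),\ \|\omega\|_{N,p}\le1\big\}=\mathrm{Cap}_q(\rho)^{1/q}.\]
In particular, $\partial\partial_{N,p}=0$ if and only if $\mathrm{Cap}_q(\rho)=0$ for all $\rho$. Moreover, $\mathrm{Cap}_2(\rho)=0$ if and only if $e^{-t\Delta_D^+}\delta1_\rho=\delta1_\rho$ for some, equivalently all, $t>0$.
\end{theorem}
\begin{proof}
Let $g=\delta1_\rho$. Then $\mathrm{Cap}_q(\rho)^{1/q}$ is the distance from $(g,0)$ to the subspace $V=\{(\eta,-\delta\eta)\mid\eta\in C_c(\Sigma)\}$ of $\ell^q\oplus\ell^q$. By \eqref{stokes}, the annihilator of $V$ in $\ell^p\oplus\ell^p$ consists of the pairs $(\partial\omega,\omega)$ with $\omega\in D(\partial_{N,p})$. On $(g,0)$, such a pair takes the value $\sum_\Sigma m(\partial\omega)g=m(\rho)\partial\partial\omega(\rho)$. The formula now follows from the Hahn--Banach theorem.

For $q=2$ the infimum can be taken over $D(\delta_D)$, where it is attained at $\eta=(1+\Delta_D^+)^{-1}g$. Hence $\mathrm{Cap}_2(\rho)=\langle g-(1+\Delta_D^+)^{-1}g,g\rangle$. By the spectral theorem this vanishes exactly if $g\in\ker\Delta^+_D$, and for each $t>0$ this kernel is the fixed space of $e^{-t\Delta_D^+}$.
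\end{proof}

\section{Applications}
We conclude with two consequences for Hodge theory. The first removes the recurrence assumption from the construction of relative cohomology in \cite{BK2}. The second concerns the case $p>2$.

\subsection{The smallest ideal boundary condition}
An \emph{ideal boundary condition} is a closed operator $\delta_D\subseteq\delta_I\subseteq\delta_N$ that maps its domain into itself, see \cite{BL,BK2}. By \cite[Theorem~5.2]{BK2}, $\delta_D$ is one if and only if $\partial\partial_N=0$, and \cite[Corollary~5.3]{BK2} derives a weak Hodge decomposition when all links are recurrent. In general, the defects count how many dimensions $\delta_D$ is missing. Let $\delta_{\min}$ be the closure in $\ell^2$ of the restriction of $\delta$ to $C_c(\Sigma)+\delta C_c(\Sigma)$.

\begin{theorem}
On every weighted simplicial complex, $\delta_{\min}$ is the smallest ideal boundary condition, and $\delta_{\min}^*$ is the restriction of $\partial_N$ to $\ker(\partial\partial_N)$. One has
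\[\ell^2=(\ker\delta_{\min}\cap\ker\delta_{\min}^*)\oplus\overline{\range(\delta_D)}\oplus\overline{\range(\delta_{\min}^*)}\]
and, in $\mathbb N_0\cup\{\infty\}$,
\[\dim\big(D(\delta_{\min})/D(\delta_D)\big)=\dim\range(\partial\partial_N).\]
If $T_2$ is finite, this number is at most the dimension of the space of $T_2$-allowable chains. For arbitrary $T_2$, one has $\delta_{\min}=\delta_D$ whenever $0$ is the only $T_2$-allowable chain.
\end{theorem}
\begin{proof}
The domain of any ideal boundary condition contains $C_c(\Sigma)+\delta C_c(\Sigma)$, and $\delta$ maps this space into itself. If elements $\eta_n$ of this space converge to $\eta$ in the graph norm, then $\delta\eta_n\to\delta\eta$ in the graph norm as well, since $\delta\delta=0$. So $\delta_{\min}$ is the smallest ideal boundary condition.

We have $\delta_{\min}^*\subseteq\delta_D^*=\partial_N$. A function $\omega\in D(\partial_N)$ lies in $D(\delta_{\min}^*)$ exactly if $\langle\partial\omega,\delta1_\rho\rangle=\langle\omega,\delta\delta1_\rho\rangle=0$ for all $\rho$, that is, if $\partial\partial\omega=0$.

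The decomposition is the usual one for Hilbert complexes \cite{BL}. Indeed, $\ell^2=\ker\delta_{\min}\oplus\overline{\range(\delta^*_{\min})}$. The first summand contains $\overline{\range(\delta_{\min})}=\overline{\delta C_c(\Sigma)}=\overline{\range(\delta_D)}$, whose orthogonal complement in $\ell^2$ is $\ker\delta_{\min}^*$.

Passing to orthogonal complements of graphs, we see that $D(\delta_{\min})/D(\delta_D)$ has the same dimension as $D(\partial_N)/\ker(\partial\partial_N)$. The remaining claims follow from Theorem~\ref{defects}~(a).
\end{proof}

\subsection{Hodge decompositions in $\ell^p$}
In the remark after \cite[Theorem~4.1]{BK2} it is asked whether the complex property for $p>2$ is related to an $\ell^p$-Hodge decomposition or to the boundedness of Riesz transforms. We do not treat Riesz transforms. The decomposition, however, does not imply the complex property, even if all links are recurrent. This follows by taking $\beta_n=n$ in the next result.

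\begin{theorem}
For the complex of Example~\ref{fan}, with any weights $\beta_n$ and any $1<p<\infty$, there is a direct sum decomposition
\[\ell^p=\overline{\delta C_c(\Sigma)}\oplus\overline{\partial C_c(\Sigma)},\]
where the closures are taken in $\ell^p$.
\end{theorem}
\begin{proof}
We argue degree by degree. In degree $-1$ the first space is trivial and the second is everything. In degree $0$ the two spaces are the constants and the functions of mean zero, because the $1$-skeleton is connected and the vertices have finite total weight. In degree $2$ the second space is trivial. The first is everything, since $\{o,v_n,v_{n+1}\}$ is the only coface of $\{v_n,v_{n+1}\}$.

In degree $1$ we write a function as a pair $(u,a)$ of elements of $\ell^p(\mathbb N,2^{-n})$, where $u_n$ and $a_n$ are its values on $[o,v_n]$ and $[v_n,v_{n+1}]$. Put
\[(Au)_n=u_{n+1}-u_n,\qquad(Ba)_n=\tfrac18(a_n-2a_{n-1}),\qquad a_0=0.\]
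Then $\delta C_c(\Sigma)$ consists of the pairs $(u,Au)$ with $u$ eventually constant, and $\partial C_c(\Sigma)$ consists of the pairs $(Ba,a)$ with $a$ finitely supported. We have $\|A\|\le1+2^{1/p}$ and $\|B\|\le(1+2^{1/q})/8$. So the closures are the full graphs of $A$ and $B$, and $\|BA\|\le3/4$. The equation $(u,Au)+(Ba,a)=(x,y)$ is equivalent to $(1-BA)u=x-By$ and $a=y-Au$. It therefore has exactly one solution for every $(x,y)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFS} A.~Adriani, F.~Fischer and A.~G. Setti, \emph{Characterizations of $p$-parabolicity on graphs}, arXiv:2507.13696, 2025.

\bibitem{BK1} P.~Bartmann and M.~Keller, \emph{On Hodge Laplacians on general simplicial complexes}, arXiv:2508.07761, 2025.

\bibitem{BK2} P.~Bartmann and M.~Keller, \emph{The complex property of the boundary operator on simplicial complexes}, arXiv:2605.21069, 2026.

\bibitem{BLRW} S.~Bressan, J.~Li, S.~Ren and J.~Wu, \emph{The embedded homology of hypergraphs and applications}, Asian J. Math. 23 (2019), 479--500; arXiv:1610.00890.

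\bibitem{BL} J.~Br\"uning and M.~Lesch, \emph{Hilbert complexes}, J. Funct. Anal. 108 (1992), 88--132.

\bibitem{Garland} H.~Garland, \emph{$p$-adic curvature and the cohomology of discrete subgroups of $p$-adic groups}, Ann. of Math. (2) 97 (1973), 375--423.

\bibitem{GT} V.~Gol'dshtein and M.~Troyanov, \emph{The Kelvin--Nevanlinna--Royden criterion for $p$-parabolicity}, Math. Z. 232 (1999), 607--619.

\bibitem{GM} M.~Goresky and R.~MacPherson, \emph{Intersection homology theory}, Topology 19 (1980), 135--162.

\bibitem{KLW} M.~Keller, D.~Lenz and R.~K. Wojciechowski, \emph{Graphs and discrete Dirichlet spaces}, Grundlehren der mathematischen Wissenschaften 358, Springer, Cham, 2021.

\bibitem{Lyons} T.~Lyons, \emph{A simple criterion for transience of a reversible Markov chain}, Ann. Probab. 11 (1983), 393--402.

\bibitem{PR} O.~Parzanchevski and R.~Rosenthal, \emph{Simplicial complexes: spectrum, homology and random walks}, Random Structures Algorithms 50 (2017), 225--261.

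\bibitem{Yamasaki} M.~Yamasaki, \emph{Parabolic and hyperbolic infinite networks}, Hiroshima Math. J. 7 (1977), 135--146.

\end{thebibliography}

\end{document}
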